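\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Changing the heights of automorphism towers in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamkins and Thomas proved it consistent that, whenever $\alpha<\lambda$,
some centreless group has an automorphism tower of height $\alpha$ which
can be given any nonzero height $\beta<\lambda$ by forcing, without
changing cofinalities or cardinalities. We give a short self-contained
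proof. It shows that such groups exist in $ZFC$, and that c.c.c.\ forcing
suffices.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Conjugation embeds a centreless group $G$ in $\Aut(G)$, and $\Aut(G)$ is
again centreless. So we can regard $G$ as a subgroup of its automorphism
group, and repeat.

\begin{Def} \label{D:tower}
The {\em automorphism tower\/} of a centreless group $G$ is given by
$G_0=G$ and $G_{\gamma+1}=\Aut(G_\gamma)$, with unions taken at limit
ordinals. Its {\em height\/} $\tau(G)$ is the least $\gamma$ such that
$G_{\gamma+1}=G_\gamma$.
\end{Def}

Thomas proved that $\tau(G)$ always exists \cite{t1}, and later that
forcing can both raise and lower it \cite{t2}. Hamkins and Thomas
\cite{ht} then produced a model containing groups whose heights can be
changed at will below any given bound. They used a class iteration which
adjoins generic Suslin trees. Fuchs and Hamkins \cite{fh} constructed
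suitable trees from diamond principles, and so obtained such groups in the
constructible universe; see also Fuchs and L\"ucke \cite{fl} for repeated
changes of height. We will prove the statement of Hamkins and Thomas
without any hypothesis beyond $ZFC$. We know of no earlier proof that does
so.

\begin{Thm} \label{T:main}
Let $\lambda$ be an infinite cardinal and let $\alpha<\lambda$. Then there
is a centreless group $G$ such that
\begin{enumerate}
\item[(a)] $\tau(G)=\alpha$; and
\item[(b)] whenever $1\leq\beta<\lambda$, some c.c.c.\ notion of forcing
$\mathbb{P}$ forces that $\tau(G)=\beta$.
\end{enumerate}
\end{Thm}

Since c.c.c.\ forcing preserves cofinalities and cardinalities, this
contains the main theorem of \cite{ht}. (The notions of forcing used there
are highly distributive, a feature which ours do not share.)

The argument of \cite{ht} rests on rigid trees which can be made isomorphic
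while staying rigid. We need only trees which can be made disconnected, in
the following sense.

\begin{Def} \label{D:tree}
By a {\em tree\/} we mean a copy of $\kappa^{<\omega}$, ordered by
extension, where $\kappa$ is an infinite cardinal. A {\em branch\/} is a
maximal chain. A {\em labelled tree\/} is a tree $T$ together with a
function $c$ which assigns a node $c(\eta)\in T$ to each branch $\eta$.
\begin{enumerate}
\item[(a)] A function $f$ on $T$ is {\em continuous\/} if, for each branch
$\eta$, we have $f(t)=f(c(\eta))$ for all but finitely many $t\in\eta$.
\item[(b)] $T$ is {\em connected\/} if every continuous function on $T$ is
constant.
\end{enumerate}
A function on a disjoint union of labelled trees is continuous if it is
continuous on each of them.
\end{Def}

Thus $\eta$ is thought of as a sequence converging to $c(\eta)$. In a
generic extension we keep the same $c$, and ``branch'' always means a
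branch in the ground model. Composing with characteristic functions, we see
that connectedness can be tested on functions into $\{0,1\}$.

\begin{Thm} \label{T:trees}
For each infinite cardinal $\lambda$, there are disjoint connected labelled
trees $T_\xi$, $\xi<\lambda$, with roots $r_\xi$, a node $t^*\in T_0$, and
c.c.c.\ notions of forcing $\mathbb{P}_\beta$, $1\leq\beta<\lambda$, such
that the following hold in $V^{\mathbb{P}_\beta}$.
\begin{enumerate}
\item[(a)] $T_\xi$ is connected if and only if $\xi\geq\beta$.
\item[(b)] There is a continuous $f:T_0\to\{0,1\}$ with $f(r_0)=0$ and
$f(t^*)=1$.
\end{enumerate}
\end{Thm}

We deduce Theorem \ref{T:main} from Theorem \ref{T:trees} in Section
\ref{S:norm}. The idea is that a group of continuous functions, which is
trivial in $V$, supplies a tower of height $\beta$ in
$V^{\mathbb{P}_\beta}$. One of the new functions acts as $-1$ on the
original tower, and this halts that tower after its first step. Section
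\ref{S:trees} proves Theorem \ref{T:trees}, using one diagonalisation and
one $\Delta$-system argument.

Several ideas are borrowed. The reduction to normaliser towers is due to
Thomas \cite{t1}, and its use across generic extensions comes from
\cite{ht}. Proposition \ref{P:transfer} is a form of that reduction, but
its proof uses two wreath products in place of the groups $PGL(2,K)$ and
the fields of Fried and Koll\'ar \cite{fk}. Triangular actions were used to
build long normaliser towers by Halevi and Kaplan \cite{hk}, following
Hartley \cite{ha}; Lemmas \ref{L:step} and \ref{L:support} are variants of
their calculations. Section \ref{S:trees} is close in method to Baldwin,
Laskowski and Shelah \cite{bls}, who destroy isomorphisms by diagonalising
over branches and restore them by c.c.c.\ forcing. Our poset is a relative
of those for almost disjoint coding \cite{js} and for uniformising ladder
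systems \cite{ds}. No result from these papers is assumed.

The ground model is $V$, which we count among its own generic extensions.
A superscript $M$ indicates that an object is computed in the extension
$M$. We use the $\Delta$-system lemma, and the fact that each countable set
of ordinals in a c.c.c.\ extension is contained in a countable set of $V$;
see \cite{k}.

Groups act on the left, and $N_A(H)$ is the normaliser of $H$ in $A$. We
write $S_5$ for the symmetric group on $5=\{0,\dots,4\}$, and use the fact
that $\Alt(5)$ is simple with automorphism group $S_5$. A function is
{\em almost constant\/} if it is constant outside a finite subset of its
domain.

\section{Normaliser towers} \label{S:norm}

In this section, we prove Theorem \ref{T:main} assuming Theorem
\ref{T:trees}. We first show how to turn normaliser towers into
automorphism towers.

\begin{Def} \label{D:norm}
If $H\leqslant A$, then the {\em normaliser tower\/} of $H$ in $A$ is given
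by $N_0(H)=H$ and $N_{\gamma+1}(H)=N_A(N_\gamma(H))$, with unions taken at
limit ordinals. Its {\em height\/} is the least $\gamma$ such that
$N_{\gamma+1}(H)=N_\gamma(H)$.
\end{Def}

For an infinite set $X$, let $B(X)$ be the group of almost constant
functions from $X$ to $S_5$. It is a normal subgroup of the wreath product
$S_5^X\rtimes\Sym(X)$, in which $\pi b\pi^{-1}=b\circ\pi^{-1}$.

\begin{Lem} \label{L:wreath}
Let $L\leqslant\Sym(X)$. Then $G=B(X)\rtimes L$ is centreless, and
conjugation identifies $B(X)\rtimes N_{\Sym(X)}(L)$ with $\Aut(G)$.
\end{Lem}

\begin{proof}
Let $D=\bigoplus_{x\in X}\Alt(5)\leqslant B(X)$. Each normal subgroup of
$D$ is a sum of some of the summands. So the automorphisms of $D$ permute
the summands, and conjugation identifies $S_5^X\rtimes\Sym(X)$ with
$\Aut(D)$. In particular, $D$ has trivial centraliser in the wreath
product. Hence $G$ is centreless, and each minimal normal subgroup of $G$
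meets $D$ nontrivially and so lies in $D$. Also, the sum of the summands
over any $L$-orbit is a minimal normal subgroup of $G$. Thus $D$ is
generated by the minimal normal subgroups of $G$, and so is characteristic.

Let $\varphi\in\Aut(G)$, and let $g=a\pi$ be the unique element of
$S_5^X\rtimes\Sym(X)$ which induces $\varphi\res D$. For $h\in G$, the
elements $\varphi(h)$ and $ghg^{-1}$ induce the same automorphism of $D$,
and so are equal. Thus $g$ normalises $G$. It follows that $\pi$ normalises
$L$, and that $a$ normalises $G\cap S_5^X=B(X)$. In particular,
$x\mapsto a(x)\,s\,a(x)^{-1}$ is almost constant for each $s\in S_5$. As
$S_5$ is finite and centreless, $a$ is almost constant. So
$g\in B(X)\rtimes N_{\Sym(X)}(L)$. Conversely, this group clearly
normalises $G$.
\end{proof}

Next let $\mathcal{F}$ be a family of subsets of $X$ with
$X\in\mathcal{F}$, and let $\Aut(X,\mathcal{F})$ be the group of
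permutations of $X$ which map $\mathcal{F}$ onto itself. Let $Y$ be the set
of all almost constant functions $y:F\to5$, where $F\in\mathcal{F}$. Then
$B(X)\rtimes\Aut(X,\mathcal{F})$ acts on $Y$ by
\[
(by)(x)=b(x)(y(x)),\qquad \pi y=y\circ\pi^{-1}.
\]
By considering the constant functions on $X$ and the characteristic
functions of points, we see that the action is faithful. So we regard this
group as a subgroup of $\Sym(Y)$.

\begin{Lem} \label{L:sets}
If $K\leqslant A=\Aut(X,\mathcal{F})$, then
$N_{\Sym(Y)}(B(X)\rtimes K)=B(X)\rtimes N_A(K)$.
\end{Lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Suppose that $g\in\Sym(Y)$ normalises
$B(X)\rtimes K$. By Lemma \ref{L:wreath}, after multiplying $g$ by an
element of $B(X)$, we can assume that $g$ induces the same automorphism of
$B(X)\rtimes K$ as some $\pi\in N_{\Sym(X)}(K)$. For each partial function
$y$ from $X$ to $5$, let
\[
B_y=\{b\in B(X)\mid b(x)\text{ fixes }y(x)\text{ for all }x\in\dom y\}.
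\]
The elements of $B_y$ which are supported at a single point $x$ tell us
whether $y(x)$ is defined, and if so what it is. Thus $B_y$ determines $y$.
If $y\in Y$, then $B_y$ is the stabiliser of $y$ in $B(X)$, and so
\[
B_{gy}=gB_yg^{-1}=\pi B_y\pi^{-1}=B_{y\circ\pi^{-1}}.
\]
Hence $gy=y\circ\pi^{-1}$. Since $g$ permutes $Y$, it follows that $\pi$
maps $\mathcal{F}$ onto itself. So $g=\pi\in N_A(K)$.
\end{proof}

\begin{Def} \label{D:local}
A {\em local system\/} $\mathcal{S}$ on an infinite set $\Omega$ is a
family of subsets $\Omega_i\subseteq\Omega$ and groups
$\Gamma_i\leqslant\Sym(\Omega_i)$, $i\in I$. We define
\[
\Aut(\mathcal{S})=\{\pi\in\Sym(\Omega)\mid
\pi\res\Omega_i\in\Gamma_i\text{ for all }i\in I\}.
\]
\end{Def}

\begin{Prop} \label{P:transfer}
Let $\mathcal{S}$ be a local system and let $H\leqslant\Aut(\mathcal{S})$.
Then there is a centreless group $G$ such that, for every generic extension
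$M$, the ordinal $\tau^M(G)$ is the height of the normaliser tower of $H$
in $\Aut^M(\mathcal{S})$.
\end{Prop}

\begin{proof}
Working in $V$, let $X$ be the disjoint union of the {\em layers\/}
$\Omega$ and $\{(i,v,g)\mid g\in\Gamma_i\}$, where $i\in I$ and
$v\in\Omega_i$. Well-order the layers, with $\Omega$ first. Let
$\mathcal{F}$ consist of
\begin{enumerate}
\item[(i)] the unions of the nonempty initial segments of this ordering,
including $X$;
\item[(ii)] the pairs $\{(i,v,g),(i,w,g)\}$ with $v\neq w$; and
\item[(iii)] the pairs $\{(i,v,g),g(v)\}$.
\end{enumerate}
Now work in $M$. Each $\pi\in\Aut(\mathcal{S})$ extends to an automorphism
of $(X,\mathcal{F})$ by $(i,v,g)\mapsto(i,v,\pi\circ g)$. Conversely, let
$\varphi\in\Aut(X,\mathcal{F})$. The infinite members of $\mathcal{F}$ are
those in (i), and they are well-ordered by inclusion. So $\varphi$ fixes
each of them, and hence preserves each layer. Write
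$\varphi(i,v,g)=(i,v,g')$. By (ii), $g'$ does not depend on $v$; and then
by (iii), $g'=\varphi\circ g$. Taking $g=1$, we see that
$\varphi\res\Omega\in\Aut(\mathcal{S})$, and $\varphi$ is its extension as
above. So we can identify $\Aut(\mathcal{S})$ with
$A=\Aut(X,\mathcal{F})$.

For each $K\leqslant A$, let
\[
G(K)=B(Y)\rtimes\bigl(B(X)\rtimes K\bigr).
\]
By Lemmas \ref{L:wreath} and \ref{L:sets}, $G(K)$ is centreless and
conjugation identifies $G(N_A(K))$ with $\Aut(G(K))$. Since $K\mapsto G(K)$
is injective and commutes with unions of chains, the automorphism tower of
$G(H)$ consists of the groups $G(N_\gamma(H))$, and the two towers have the
same height. Finally, an almost constant function between sets of $V$ lies
in $V$. So $B(X)$, $Y$ and $B(Y)$ do not depend on $M$, and neither does
$G=G(H)$.
\end{proof}

Now fix $\alpha<\lambda$, together with the objects given by Theorem
\ref{T:trees}, and let $T=\bigcup_{\xi<\lambda}T_\xi$. Let $U$ be the free
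abelian group with basis $\{e_\xi\mid\xi<\lambda\}$, and let
$U_\gamma=\langle e_\xi\mid\xi<\gamma\rangle$. Let $Q$ be the set of those
endomorphisms $q\in V$ of $U$ such that
\[
qe_\xi-e_\xi\in U_\xi\quad\text{for all }\xi<\lambda.
\]
By induction on $\gamma$, each such $q$ maps $U_\gamma$ bijectively onto
itself, and it follows that $Q$ is a group. We keep this same group $Q$ in
all generic extensions. In contrast, the next two groups will be recomputed
in each extension.

\begin{Def} \label{D:ambient}
Let $W$ be the additive group of continuous functions $f:T\to U$ such that
\begin{equation} \label{E:W}
f[T_\xi]\subseteq U_{\xi+1}\quad\text{and}\quad f(r_\xi)=0
\qquad\text{for all }\xi<\lambda.
\end{equation}
The group $Q$ acts on $W$ by composition. If $f(t^*)=me_0$, then let
$\varepsilon(f)=(-1)^m$. Since $Q$ fixes $e_0$, we obtain an action of
$W\rtimes Q$ on $U_\alpha$ in which $Q$ acts naturally and $f$ acts as
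multiplication by $\varepsilon(f)$. We define
\[
A=U_\alpha\rtimes(W\rtimes Q).
\]
\end{Def}

The group $A$ acts faithfully on $\Omega=U_\alpha\sqcup(T\times U)$, where
$(u,f,q)$ acts by
\begin{equation} \label{E:action}
x\mapsto u+\varepsilon(f)\,qx,\qquad (t,y)\mapsto(t,f(t)+qy).
\end{equation}

\begin{Lem} \label{L:local}
There is a local system $\mathcal{S}\in V$ on $\Omega$ such that
$A^M=\Aut^M(\mathcal{S})$ for every generic extension $M$.
\end{Lem}

\begin{proof}
For each branch $\eta$ of one of the trees, let
$E_\eta=\eta\cup\{c(\eta),t^*\}$ and
$\Omega_\eta=U_\alpha\sqcup(E_\eta\times U)$. Let $\Gamma_\eta$ be the
group of permutations of $\Omega_\eta$ of the form (\ref{E:action}), where
$u\in U_\alpha$, $q\in Q$, and $f:E_\eta\to U$ satisfies (\ref{E:W}) on its
domain and is eventually equal to $f(c(\eta))$ along $\eta$. Such an $f$ is
almost constant, and so $\Gamma_\eta$ is the same in $M$ as in $V$. Let
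$\mathcal{S}$ be the resulting local system. Then
$A^M\leqslant\Aut^M(\mathcal{S})$.

Conversely, let $\pi\in\Aut^M(\mathcal{S})$, and let
$(u_\eta,f_\eta,q_\eta)$ describe $\pi\res\Omega_\eta$. Then
$u_\eta=\pi(0)$, and $q_\eta$ is determined by the action of $\pi$ on
$\{t^*\}\times U$. So neither depends on $\eta$. Since
$\pi(t,0)=(t,f_\eta(t))$ and the branches cover $T$, the union of the
$f_\eta$ is a function $f\in W^M$. Hence $\pi\in A^M$.
\end{proof}

It remains to compute the normaliser tower of $Q$ in $A$. This requires two
observations.

\begin{Lem} \label{L:step}
Suppose that $K$ acts on an abelian group $R$, that $R_0\leqslant R$ is
$K$-invariant, and that $L\leqslant K$. Then the normaliser of
$R_0\rtimes L$ in $R\rtimes K$ is $R_1\rtimes N_K(L)$, where
\[
R_1=\{x\in R\mid \ell x-x\in R_0\text{ for all }\ell\in L\}.
\]
\end{Lem}

\begin{proof}
The normaliser contains $N_K(L)$, and its projection to $K$ lies in
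$N_K(L)$. An element $x\in R$ conjugates $(0,\ell)$ to $(x-\ell x,\ell)$,
and so lies in the normaliser exactly when $x\in R_1$.
\end{proof}

For $Z\subseteq U$, let $\supp Z$ be the set of those $\xi$ such that
$e_\xi$ has a nonzero coefficient in some element of $Z$.

\begin{Lem} \label{L:support}
Let $\gamma<\lambda$, and let $Z\subseteq U$ lie in a c.c.c.\ extension of
$V$. Then $\supp Z$ is a finite subset of $\gamma+1$ if and only if
$\supp((q-1)Z)$ is a finite subset of $\gamma$ for every $q\in Q$.
\end{Lem}

\begin{proof}
If $\supp Z$ is a finite subset of $\gamma+1$, then $(q-1)Z$ lies in the
span of the finitely many elements $(q-1)e_\xi\in U_\gamma$,
$\xi\in\supp Z$.

For the converse, let $\rho\in V$ be an injective partial function on
$\lambda$ such that $\rho(\xi)<\xi$ for all $\xi\in\dom\rho$. Define
$q\in Q$ by $qe_\xi=e_\xi+e_{\rho(\xi)}$ for $\xi\in\dom\rho$, and
$qe_\xi=e_\xi$ otherwise. Then $\supp((q-1)Z)=\rho[\supp Z]$. So if
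$\supp Z$ is not a finite subset of $\gamma+1$, it is enough to find $\rho$
such that $\rho[\supp Z]$ is infinite or contains $\gamma$. If $\supp Z$
contains some $\xi>\gamma$, take $\rho=\{(\xi,\gamma)\}$. If
$\omega\cap\supp Z$ is infinite, take $\rho(n+1)=n$ for $n\in\omega$. In
the remaining case, $\supp Z\smallsetminus\omega$ is infinite. By the
c.c.c., it has infinite intersection with some countable
$C\subseteq\lambda\smallsetminus\omega$ in $V$, and we take $\rho$ to be an
injection of $C$ into $\omega$.
\end{proof}

\begin{Lem} \label{L:ground}
In $V$, the normaliser tower of $Q$ in $A$ has height $\alpha$.
\end{Lem}

\begin{proof}
Every $T_\xi$ is connected, so $W=0$ and $A=U_\alpha\rtimes Q$. By Lemma
\ref{L:step}, together with Lemma \ref{L:support} for singletons $Z$, we
have $N_\gamma(Q)=U_\gamma\rtimes Q$ for all $\gamma\leq\alpha$.
\end{proof}

\begin{Lem} \label{L:extension}
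If $1\leq\beta<\lambda$, then in $V^{\mathbb{P}_\beta}$ the normaliser
tower of $Q$ in $A$ has height $\beta$.
\end{Lem}

\begin{proof}
For $\gamma<\lambda$, let $W_\gamma$ consist of those $f\in W$ such that
$\supp(\ran f)$ is a finite subset of $\gamma$. These are $Q$-invariant
subgroups, $W_0=0$, and the chain is continuous at limit ordinals. By
Lemmas \ref{L:step} and \ref{L:support},
\begin{equation} \label{E:climb}
N_{W\rtimes Q}(W_\gamma\rtimes Q)=W_{\gamma+1}\rtimes Q.
\end{equation}
Each $f\in W$ vanishes on the connected trees $T_\xi$, $\xi\geq\beta$, and
so takes its values in $U_\beta$. Hence $W_{\beta+1}=W_\beta$. If
$\xi<\beta$, then there is a nonconstant continuous function
$T_\xi\to\{0,e_\xi\}$ which vanishes at $r_\xi$. Extending it by zero, we
obtain an element of $W_{\xi+1}\smallsetminus W_\xi$. In the same way,
Theorem \ref{T:trees}(b) gives $f^*\in W_1$ with $\varepsilon(f^*)=-1$.

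Let $U^*=U_\alpha\cap U_1$. It is now enough to show that
\[
N_\gamma(Q)=U^*\rtimes(W_\gamma\rtimes Q)
\qquad\text{for }1\leq\gamma<\lambda.
\]
We argue by induction, using (\ref{E:climb}) and Lemma \ref{L:step} with
$R=U_\alpha$ and $K=W\rtimes Q$. For $\gamma=1$, take $R_0=0$ and $L=Q$.
Then $R_1$ is the group of fixed points of $Q$ in $U_\alpha$, which is
$U^*$ by Lemma \ref{L:support}. To pass from $\gamma\geq1$ to $\gamma+1$,
take $R_0=U^*$ and $L=W_\gamma\rtimes Q$. Since $f^*\in L$, every
$x\in R_1$ satisfies $-2x\in U^*$, and so $R_1=U^*$ again. Limit stages are
immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Proposition \ref{P:transfer} to the local system of Lemma
\ref{L:local}, with $H=Q$. The resulting group $G$ satisfies (a) by Lemma
\ref{L:ground}, and (b) by Lemma \ref{L:extension}.
\end{proof}

\section{Connected trees} \label{S:trees}

We now turn to Theorem \ref{T:trees}. First we show that a large tree can
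be labelled so as to stay connected under notions of forcing given in
advance.

\begin{Lem} \label{L:connect}
For every set $\mathcal{P}$ of notions of forcing, there is a labelled tree
which is connected in $V^{\mathbb{P}}$ for all $\mathbb{P}\in\mathcal{P}$.
\end{Lem}

\begin{proof}
Let $\kappa$ be a strong limit cardinal of cofinality $\omega$, greater
than $|\mathcal{P}|$ and than $|\mathbb{P}|$ for each
$\mathbb{P}\in\mathcal{P}$. Then $T=\kappa^{<\omega}$ has $\kappa$ nodes
and $\kappa^\omega=2^\kappa$ branches. Consider the tuples
$(\mathbb{P},p,\dot Z,s,t)$, where $p\in\mathbb{P}\in\mathcal{P}$, $\dot Z$
is a nice $\mathbb{P}$-name for a subset of $T$, and $s,t\in T$ satisfy
$p\Vdash s\in\dot Z\wedge t\notin\dot Z$. There are at most $2^\kappa$ of
these, so we can assign a different branch $\eta$ to each. Define
\[
c(\eta)=
\begin{cases}
t&\text{if $p$ forces that $\eta\smallsetminus\dot Z$ is finite;}\\
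s&\text{otherwise.}
\end{cases}
\]
Label the remaining branches arbitrarily. In both cases, $p$ does not force
that the characteristic function of $\dot Z$ is continuous. But if $T$ were
disconnected in some $V^{\mathbb{P}}$, then there would be a tuple for
which $p$ did force this.
\end{proof}

On the other hand, every labelling can be disconnected.

\begin{Lem} \label{L:disconnect}
Let $T$ be a disjoint union of labelled trees, and let $s_0,s_1\in T$ be
distinct. Then some c.c.c.\ notion of forcing adjoins a continuous
$f:T\to\{0,1\}$ which is nonconstant on each of the trees and satisfies
$f(s_0)=0$ and $f(s_1)=1$.
\end{Lem}

\begin{proof}
The conditions, ordered by reverse inclusion, are the partial functions $p$
from $T$ to $\{0,1\}$ such that
\begin{enumerate}
\item[(i)] $p(s_0)=0$ and $p(s_1)=1$;
\item[(ii)] $\dom p$ is the union of a finite set and finitely many
branches; and
\item[(iii)] for each of these branches $\eta$, we have $c(\eta)\in\dom p$
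and $p(t)=p(c(\eta))$ for all but finitely many $t\in\eta$.
\end{enumerate}
We can extend $p$ by giving any value to a node outside $\dom p$, and each
tree has infinitely many such nodes. If $\eta$ is not one of the branches
in (ii), then $\eta\cap\dom p$ is finite. So we can also add $\eta$ to the
domain: first make sure that $p(c(\eta))$ is defined, and then give this
value to the remaining nodes of $\eta$. Hence the union of a generic filter
is a function $f$ as required.

To check the c.c.c., choose for each condition $p$ an $n\in\omega$ such
that every $t\in\dom p$ of length greater than $n$ satisfies
$t\res n\in\dom p$ and $p(t)=p(t\res n)$. Let $\bar p$ be the restriction
of $p$ to the nodes of length at most $n$. This is a finite function. By
the $\Delta$-system lemma, any uncountable set of conditions has distinct
members $p_1$, $p_2$ with the same $n$ such that $\bar p_1\cup\bar p_2$ is
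a function. By the choice of $n$, the functions $p_1$ and $p_2$ then agree
wherever both are defined. So $p_1\cup p_2$ is a condition extending both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trees}]
We define $\mathbb{P}_\beta$ and $T_\beta$ by recursion on $\beta<\lambda$.
Let $\mathbb{P}_0$ be trivial. Once $\mathbb{P}_\gamma$ has been defined
for all $\gamma\leq\beta$, apply Lemma \ref{L:connect} to
$\{\mathbb{P}_\gamma\mid\gamma\leq\beta\}$, and let $T_\beta$ be a copy of
the resulting labelled tree which is disjoint from the earlier ones. Let
$t^*$ be any node of $T_0$ other than its root $r_0$. For $\beta\geq1$, let
$\mathbb{P}_\beta$ be given by Lemma \ref{L:disconnect} for
$\bigcup_{\xi<\beta}T_\xi$, with $s_0=r_0$ and $s_1=t^*$.

Since $\mathbb{P}_0$ is trivial, each $T_\xi$ is connected in $V$. In
$V^{\mathbb{P}_\beta}$, the trees $T_\xi$ with $\xi\geq\beta$ are connected
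by construction. The generic function disconnects those with $\xi<\beta$,
and its restriction to $T_0$ witnesses (b).
\end{proof}

\end{document}
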